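\documentclass[12pt]{amsart}
\usepackage{amssymb}
\usepackage[margin=2cm]{geometry}
\usepackage{hyperref}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\numberwithin{equation}{section}
\numberwithin{lemma}{section}
\def\sumstar{\sideset{}{^*}\sum}
\newcommand{\Z}{\mathbb Z}
\newcommand{\R}{\mathbb R}
\newcommand{\E}{\mathbb E}
\newcommand{\PP}{\mathbb P}
\newcommand{\hh}{\mathfrak h}

\title{The distribution of the number of lattice points in narrow sectors}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We determine the limiting distribution of the unsmoothed number of lattice points in a randomly positioned sector of radius $R$ and angle $1/K$. For $R^{2/3}\le K\le R^{2-\eta}$ the fluctuations have size $\log R$ and follow a Cauchy law, whose scale we compute. Just below $K=R^{2/3}$ there is a phase transition: the fluctuations have size $R^{1/2}K^{-3/4}$, and their law is a series of Hurwitz zeta values over a random lattice. Both results hold for every large radius. For almost all radii the second law persists however slowly $K$ grows.
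\end{abstract}

\maketitle

\section{Introduction}
\subsection{Main results}
This paper concerns the number of lattice points in a narrow sector whose position is chosen at random. Lester, Waxman and Yesha \cite{LWY} computed the variance of a smoothed form of this count. We work with the count itself and find its limiting distribution.

Identify $\R^2$ with $\mathbb C$. Write $u_\theta=e^{i\theta}$, $e(x)=e^{2\pi ix}$ and $\xi\wedge z=\operatorname{Im}(\bar\xi z)$. A starred sum runs over primitive lattice points. For $\theta$ uniform on $[0,2\pi)$, let
\[
D=D(R,K;\theta)=\#\Big\{\xi\in\Z^2:\ 0<|\xi|\le R,\ \theta\le\arg\xi<\theta+\frac1K\Big\}-\frac{R^2}{2K}.
\]
Two limit laws will occur. The first is the Cauchy law with characteristic function $e^{-\sigma(\kappa)|x|}$, where
\begin{equation}\label{eq:sigma}
\sigma(\kappa)=\begin{cases}
\dfrac{5(2-\kappa)}{8\pi},&1\le\kappa<2,\\[8pt]
\dfrac{6-\kappa}{8\pi}+\dfrac{2(2+\log2)}{15\pi}(1-\kappa),&\frac23\le\kappa\le1.
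\end{cases}
\end{equation}
For the second, let $\Gamma\subset\R^2$ be a Haar-random unimodular lattice. Attach independent uniform variables $U_v\in[0,1]$ to its primitive vectors $v=(v_1,v_2)$, and put
\begin{equation}\label{eq:X}
\mathcal X=\sumstar_{\substack{v\in\Gamma\\0<v_2<v_1}}\frac{\hh(U_v)}{v_1^{3/2}},\qquad
\hh(x)=\frac1\pi\sum_{j\ge1}\frac{\sin(2\pi jx-\pi/4)}{j^{3/2}}.
\end{equation}
For $0<x\le1$, Hurwitz's formula gives $\hh(x)=2^{3/2}\zeta(-\frac12,x)$. In Appendix \ref{sec:const} we check that the series $\mathcal X$ converges and that $\PP(|\mathcal X|>x)$ is asymptotic to a positive multiple of $x^{-4/3}$.

\begin{theorem}\label{thm:main}
There is an absolute constant $\delta_0>0$ such that the following hold.
\begin{enumerate}
\item Let $R\to\infty$, $K\ge R^{2/3}$ and $\log K/\log R\to\kappa<2$. Then $D/\log R$ converges in distribution to the Cauchy law of scale $\sigma(\kappa)$.
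\item Let $R\to\infty$ and $R^{2/3-\delta_0}\le K\le R^{2/3}(\log R)^{-3}$. Then $D/(R^{1/2}K^{-3/4})$ converges in distribution to $\mathcal X$.
\item Let $T\to\infty$ and $K=K(T)\to\infty$, with $K\le T^{2/3}(\log T)^{-3}$. Then the conclusion of (2) holds uniformly for $R\in[T,2T]$ outside a set of measure $o(T)$.
\end{enumerate}
\end{theorem}

Part (1) contains the whole intermediate regime $R^{1+\eta}<K<R^{2-\eta}$ of \cite{LWY}. There it says that
\[
\PP\Big(D\le \frac{5x}{8\pi}\log\frac{R^2}{K}\Big)\longrightarrow\frac12+\frac{\arctan x}{\pi}.
\]
In this regime the sectors containing the positive real axis already force $\E D^2\gg R^2/K$. The variance is therefore governed by rare positions, and a typical fluctuation is far smaller than the standard deviation.

The theorem does not cover the window $R^{2/3}(\log R)^{-3}<K<R^{2/3}$, or $K=R^{2-o(1)}$. For $K<R^{2/3-\delta_0}$ it allows exceptional radii. Removing them is closely tied to the Gauss circle problem. Indeed $2\pi K\,\E D+1$ is the error term of that problem, so the bound $\E|D|\ll R^{1/2}K^{-3/4}$ would make this error $O(R^{1/2}K^{1/4})$.

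\subsection{Related results}
Waxman and Yesha \cite{WY} treated narrow sectors in a fixed direction. At the local scale $K\asymp R^2$, Marklof and Str\"ombergsson \cite{MS} proved that the count has a limiting distribution. As far as we know, no limit law was known when $K\to\infty$ and $K=o(R^2)$. For the full circle with a random radius, see Heath-Brown \cite{HB} and Bleher, Cheng, Dyson and Lebowitz \cite{BCDL}. For thin annuli, Hughes and Rudnick \cite{HR} obtained a Gaussian limit when the width shrinks slowly.

The model for part (1) is Kesten's Cauchy law \cite{Ke} for $\sum_{n\le N}(\{n\alpha+\beta\}-\frac12)$ with $\alpha,\beta$ random. Its scale was evaluated by Borda \cite{Bo}. Dolgopyat and Fayad \cite{DF2} extended it to random boxes, including shrinking ones, and Trevisan \cite{Tr} treated random lattices in parallelograms. We follow Kesten and Dolgopyat--Fayad in deriving the Cauchy law from a Poisson process of small denominators. Series such as \eqref{eq:X}, and the method of truncating them, come from the work of Dolgopyat and Fayad on convex bodies \cite{DF1}.

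In those papers the required independence is supplied by several random parameters, such as translations, dilations and shapes. In parts (1) and (2) the lattice, the apex, the radius and the angle are all fixed, and the independence has to be extracted from $\theta$ alone.

\subsection{Initial manipulations}\label{sec:init}
Until the end of Section \ref{sec:proof1} we assume the hypotheses of part (1) and write $L=\log R$. By the symmetries of $\Z^2$, it suffices to treat $\theta$ uniform on an arbitrary closed interval $\Theta\subset(0,\pi/4)$. Implied constants may depend on $\Theta$, and null sets of $\theta$ are ignored. Put
\[
\theta_2=\theta+\tfrac1K,\quad\theta_3=\theta+\tfrac1{2K},\quad V_1=Ru_\theta,\quad V_2=Ru_{\theta_2},\quad \ell=|V_2-V_1|\le R/K.
\]
Let $\mathcal T$ be the triangle with vertices $0,V_1,V_2$. We will use Huxley's bound $O(R^{0.64})$ for the error in the circle problem \cite{Hu}. It shows that the part of the sector outside $\mathcal T$ contains on average $O(K^{-1}(R^2K^{-2}+R^{0.64}))=O(1)$ lattice points. This part also has area $O(1)$, so we may replace the sector by $\mathcal T$.

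Let $\psi(x)=\{x\}-\frac12$ and $B(x)=\{x\}^2-\{x\}+\frac16$. For $\vartheta\in(0,\pi/4)$ write $\tan\vartheta=[0;a_1,a_2,\dots]$, with convergents $p_k/q_k$. Set $\xi_k=(q_k,p_k)$, so that $\xi_{-1}=(0,1)$ and $\xi_0=(1,0)$. Define
\[
E(\vartheta,X,z)=\sum_{k\ge0,\ |\xi_k|\le X}(-1)^k\Big(\frac{a_{k+1}}2B(\xi_k\wedge z)+\psi(\xi_{k-1}\wedge z)\psi(\xi_k\wedge z)\Big).
\]
The next lemma is a form of the reciprocity argument of Hardy and Littlewood \cite{HL}.

\begin{lemma}\label{lem:formula}
We have
\begin{align*}
\#(\mathcal T\cap\Z^2)-\operatorname{area}\mathcal T={}&E(\theta,R,V_1)-E(\theta,R,0)-E(\theta_2,R,V_2)+E(\theta_2,R,0)\\
&+E(\theta_3,\ell,-iV_2)-E(\theta_3,\ell,-iV_1)+O(1).
\end{align*}
\end{lemma}

\begin{proof}
Translate $\mathcal T$ by a small positive multiple of $(-1,1)$, so that its boundary avoids $\Z^2$. This changes the count by at most one. Since $\xi_k\wedge(-1,1)>0$, each $E$ tends to its untranslated value as the translation tends to zero. Counting along vertical lines gives
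\[
\#(\mathcal T\cap\Z^2)=-\oint\lfloor z_2\rfloor\,d\lfloor z_1\rfloor=\operatorname{area}\mathcal T+\oint\psi(z_2)\,d\lfloor z_1\rfloor-\oint\psi(z_1)\,dz_2 .
\]
The last integral is $O(1)$, because the edges have bounded slope.

Let $x,y$ be a basis of the integral linear forms, with $dy/dx=\beta$ along an edge. Integrating $d(\psi(x)\psi(y))$ along the edge gives
\begin{equation}\label{eq:recip}
\int\psi(y)\,d\lfloor x\rfloor+\int\psi(x)\,d\lfloor y\rfloor=\Big[\frac{B(y)}{2\beta}+\frac{\beta B(x)}2-\psi(x)\psi(y)\Big],
\end{equation}
where the bracket denotes the difference of the values at the endpoints.

Consider an edge of length $X$ and direction $\vartheta\in(0,\pi/4)$. Put $l_k(z)=(-1)^k\xi_k\wedge z$ and $\beta_k=l_k(1,\tan\vartheta)$. Then $l_{-1}=z_1$, $l_0=z_2$, $l_{k+1}=l_{k-1}-a_{k+1}l_k$ and $0<\beta_k\le1/q_{k+1}$. Let $S_k=\int\psi(l_k)\,d\lfloor l_{k-1}\rfloor$. With $(x,y)=(l_{k-1},l_k)$, the left-hand side of \eqref{eq:recip} is $S_k+S_{k+1}$. Take the alternating sum over $0\le k<n$, where $n$ is the first index with $|\xi_n|>X$. We have $S_n\ll1+X\beta_{n-1}\ll1$ and $(\beta_{k-1}-\beta_{k+1})/\beta_k=a_{k+1}$. Hence $S_0=[E(\vartheta,X,z)]+O(1)$.

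This treats the two long edges. By \eqref{eq:recip}, rotating the short edge through $-\pi/2$ changes its integral by $O(1)$, and the rotated edge has direction $\theta_3$.
\end{proof}

\subsection{Discussion of the proof and organization of the paper}
In Section \ref{sec:prep} we show that only partial quotients of size about $L$ matter in Lemma \ref{lem:formula}. These correspond to primitive vectors $\xi$ unusually close in direction to an edge, which we call resonances. When $|\xi|<K^{1/2}$ the edges share their resonances. When $|\xi|>K^{1/2}$ we must show that the two long edges rarely resonate at the same scale. We do this by moving a Gaussian prime factor from one resonance to the other.

In Section \ref{sec:poisson} we prove that the resonances, together with their phases, form a Poisson process in the limit. Part (1) follows in Section \ref{sec:proof1}. The change in $\sigma(\kappa)$ at $\kappa=1$ comes from the short edge, which begins to contribute there, and from the long edges, whose first resonances cancel when $\kappa>1$.

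Section \ref{sec:wide} proves parts (2) and (3). There the curvature of the arc dominates, and we use stationary phase. For a fixed radius the main input is that $R|\xi|$ equidistributes modulo one jointly with a Kloosterman fraction attached to $\xi$.

\section{The Cauchy regime, preparatory results}\label{sec:prep}
\subsection{Discarding the small partial quotients}
We use standard facts on continued fractions \cite{IK}. We have $q_{k+j}\ge2^{(j-1)/2}q_k$. Under the Gauss measure the $a_k$ are stationary, $\PP(a_k=a)\ll a^{-2}$, and for some $\varrho<1$
\[
\PP(a_k=a,\ a_{k+j}=a')=\PP(a_k=a)\,\PP(a_{k+j}=a')\,(1+O(\varrho^j))\qquad(j\ge1).
\]
Finally $\log q_k=\frac{\pi^2}{12\log2}k+O(k^{2/3})$ almost everywhere, by the law of the iterated logarithm \cite{PS}. The law of $\tan\vartheta$ has bounded density with respect to the Gauss measure.

\begin{lemma}\label{lem:small}
Fix $0<\delta<1$. Let $E$ be one of the six sums in Lemma \ref{lem:formula}. Form $E^\delta$ by deleting the terms $\frac12(-1)^ka_{k+1}B(\cdot)$ with $a_{k+1}>\delta L$. Then
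\[
\limsup_{R\to\infty}\PP(|E^\delta|>\delta^{1/4}L)\ll\delta^{1/2}.
\]
\end{lemma}

\begin{proof}
Let $b_k=a_{k+1}1_{a_{k+1}\le\delta L}$. Then $\E b_k\ll\log L$, $\E b_k^2\ll\delta L$, and $\E b_kb_{k'}\ll\log^2L$ for $k\ne k'$. Thus any deterministic set of $O(L^{3/4})$ indices contributes $o(L)$ in mean. With probability $1-o(1)$ we have $a_k\le L^2$ and $|\log q_k-\frac{\pi^2}{12\log2}k|\le L^{3/4}$ for all $k\le4L$.

If $z=0$, we may therefore replace $E^\delta$ by $\frac1{12}\sum_{k<n}(-1)^kb_k$ with a deterministic $n\ll L$. By stationarity and mixing, its second moment is $O(\delta L^2+L\log^2L)$.

In the other cases, either $z=Ru_\vartheta$ and $X=R$, or $z=-iRu_{\vartheta\pm1/(2K)}$ and $X=\ell$. Put $\lambda_k=Rq_k$ in the first case and $\lambda_k=R/q_k$ in the second. Let $W=e^{\sqrt L}$ and $d=\lceil\log^2L\rceil$. Let $G_k$ be the event that $W\le|\xi_k|\le X/W$ and $a_j\le L^2$ for all $j\le k+d$. By the first paragraph we may replace $E^\delta$ by
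\[
\sum_k(-1)^k1_{G_k}g_k,\qquad g_k=\tfrac12b_kB(\xi_k\wedge z)+\psi(\xi_{k-1}\wedge z)\psi(\xi_k\wedge z).
\]
We bound the second moment of this sum over $0<\vartheta<\pi/4$. The pairs with $|k-k'|\le4\sqrt L$ contribute $O(\delta L^2)+o(L^2)$.

Consider a cylinder on which $a_1,\dots,a_{k+d}$ are constant and $G_k$ holds. Let $w=m\xi_{k-1}+n\xi_k\neq0$ with $|m|,|n|\le L^{10}$. Then $|w|\ll L^{10}q_k$ and $|w\wedge u_\vartheta|\ll L^{10}/q_k$. Since $|w|<q_{k+d}$, the bound on the partial quotients gives $|w|\,|w\wedge u_\vartheta|\gg L^{-2}$. Hence
\[
|w\cdot u_\vartheta|=q_kW^{o(1)},\qquad|w\wedge u_\vartheta|=q_k^{-1}W^{o(1)}.
\]
It follows that $|\frac d{d\vartheta}(w\wedge z)|=\lambda_kW^{o(1)}$. In the second case the shift by $1/(2K)$ is harmless, because $q_k^2\le\ell^2/W^2\le K/W^2$.

As a function of its two phases, $g_k$ has mean zero and Hardy--Krause variation $O(L)$. The first derivative test and the Erd\H os--Tur\'an--Koksma and Koksma--Hlawka inequalities \cite{KN} now give
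\begin{equation}\label{eq:gk}
\int_Jg_k\,d\vartheta\ll L^{-9}|J|+W^{o(1)}/\lambda_k
\end{equation}
for every interval $J$ in the cylinder.

Suppose that $k'-k>4\sqrt L$, so that $q_{k'}\ge Wq_k$. Let $\lambda=\max(\lambda_k,\lambda_{k'})$. A cylinder of depth $k'+d$ on which $G_k$ and $G_{k'}$ hold has length $q_{k'}^{-2}W^{o(1)}$. This is at least $W^{1-o(1)}/\lambda$, since $q_{k'}\le R/W$ in the first case and $q_{k'}\le R^{1/3}/W$ in the second. Cut the cylinder into intervals $J$ of length $\asymp W^{1/2}/\lambda$. On each $J$, the factor with the smaller frequency has size and variation $O(L)$. Partial integration and \eqref{eq:gk} give $\int_Jg_kg_{k'}\ll L^{-8}|J|$. These pairs therefore contribute $o(1)$, and Chebyshev's inequality finishes the proof.
\end{proof}

\subsection{Simultaneous resonances}
We repeatedly use that the arguments of the primitive vectors of length at most $y$ are $y^{-2}$-separated. The next proof extracts a prime factor from a long range, a device familiar from multiplicative number theory (see for instance \cite{MR}).

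\begin{lemma}\label{lem:simul}
Fix $C,\eta>0$ and let $K^{1/2}R^\eta\le y\le R$. The number of pairs of primitive vectors with
\[
y/C\le|\xi|,|\xi'|\le Cy,\qquad\Big|\arg\xi'-\arg\xi-\frac1K\Big|\le\frac C{Ly^2}
\]
is $o(y^2)$, uniformly in $y$.
\end{lemma}

\begin{proof}
Each vector belongs to $O(1)$ pairs. Fix a small $c>0$. Let $\mathcal P$ contain one generator $\varpi$ of each split prime of $\Z[i]$ with $R^{c^2}<|\varpi|\le R^c$. Then $M=\sum_{\mathcal P}|\varpi|^{-2}=\log(1/c)+o(1)$. By Tur\'an's variance bound, all but $O(y^2/M)$ Gaussian integers of modulus at most $Cy$ have between $M/2$ and $2M$ prime factors in $\mathcal P$. Discard the pairs containing an exceptional vector.

Next suppose that some $\varpi\in\mathcal P$ divides both $\xi$ and $\xi'$. Then $p=|\varpi|^2$ divides $\xi'\bar\xi=n+ih$. Here $0<h\ll y^2/K$, and $h$ confines $n$ to an interval of length $O(K)$. As $p\le K$, this leaves $O(y^2/p^2)$ values of $n+ih$. By the divisor bound, the number of such pairs is at most $y^2R^{-2c^2+o(1)}$. Discard them too.

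For each remaining pair and each $\varpi\in\mathcal P$ dividing $\xi$, form
\[
(\xi_1,\xi_2)=(\xi/\varpi,\ \xi'\bar\varpi).
\]
Both vectors are primitive, since $\varpi\nmid\xi'$, and the difference of the arguments is unchanged. If $|\varpi|\asymp P$, there are $O(y^2/P^2)$ choices of $\xi_1$, and then $O(1+P^2/L)$ choices of $\xi_2$. Summing over the $O(cL)$ dyadic values of $P$ gives $O(cy^2)$ new pairs.

Each remaining pair produces at least $M/2$ new pairs. Each new pair arises at most $2M+1$ times, because $\bar\varpi\mid\xi_2$. The total count is thus $O((c+1/M)y^2)+o(y^2)$. Now let $c\to0$.
\end{proof}

For a primitive vector $\xi$ and a direction $\vartheta$, put
\begin{equation}\label{eq:st}
s=\frac{\log|\xi|}L,\qquad t=L|\xi|^2(\vartheta-\arg\xi).
\end{equation}
Fix $C,\eta>0$. A \emph{resonance of type 1} has $|\xi|\le R$ and $|t|\le C$ with $\vartheta=\theta$. A \emph{resonance of type 2} has $K^{1/2}R^\eta\le|\xi|\le R$ and $|t|\le C$ with $\vartheta=\theta_2$.

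\begin{lemma}\label{lem:crowd}
All moments of the number of resonances are bounded. If $\nu,\nu'$ are fixed non-constant affine functions and $\eta'>0$, then the probability that two distinct resonances satisfy $|\nu(s)-\nu'(s')|\le\eta'$ is $O(\eta')+o(1)$.
\end{lemma}

\begin{proof}
Call $\lfloor\log|\xi|\rfloor$ the level of $\xi$. A given vector of length $\asymp y$ is a resonance with probability $O(1/(Ly^2))$. If it is one, then a resonance of length $\asymp y'\gg y$ has its argument in one of two prescribed intervals of length $O(1/(Ly^2))$. This leaves $O(1+y'^2/(Ly^2))$ candidates.

For distinct resonances of the same type we have $1/(yy')\ll1/(Ly^2)$, so the term $1$ may be dropped. By induction, the expected number of $r$-tuples of distinct resonances of one type at prescribed levels is $O(L^{-r})$. This bounds the moments.

Resonances of different types occur at levels $j,j'$ with probability $O(L^{-2}+L^{-1}e^{-2|j-j'|})$. For bounded $|j-j'|$ this probability is $o(1/L)$, by Lemma \ref{lem:simul}. Summing over the $O(\eta'L^2+L)$ relevant pairs of levels proves the second claim.
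\end{proof}

\section{The Poisson limit}\label{sec:poisson}
With $\phi=\theta-\arg\xi$, define the phases
\begin{align*}
P_1&=\xi\wedge V_1=R|\xi|\sin\phi,&P_2&=\xi\wedge(V_2-V_1)=\ell|\xi|\cos(\phi+\tfrac1{2K}),\\
P_3&=\xi\cdot V_1=R|\xi|\cos\phi,&P_4&=\xi\cdot(V_2-V_1)=-\ell|\xi|\sin(\phi+\tfrac1{2K}).
\end{align*}
We distinguish four ranges, some of which may be empty. In each we attach to $\xi$ a vector of phases $\mathbf P$ and a mark $\mathcal M$.
\[
\begin{array}{c|c|c|l}
\vartheta&s&\mathbf P&\mathcal M\\\hline
\theta&(0,1-\kappa)&(P_1,P_2,P_3,P_4)&B(P_1)-B(P_1+P_2)+B(P_3+P_4)-B(P_3)\\
\theta&(|1-\kappa|,\kappa/2)&(P_1,P_2)&B(P_1)-B(P_1+P_2)\\
\theta&(\kappa/2,1)&P_1&B(P_1)-\frac16\\
\theta_2&(\kappa/2,1)&\xi\wedge V_2&\frac16-B(\xi\wedge V_2)
\end{array}
\]
Let $\mathcal S=\{0,\frac{1-\kappa}3,|1-\kappa|,\frac\kappa2,1\}$. Suppose that $s$ stays away from $\mathcal S$ and that $|t|\asymp1$. In the ranges where they occur, the $\theta$-derivatives of $P_1,P_3,P_4,P_2$ then have size $R^{\nu+o(1)}$, with
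\begin{equation}\label{eq:freq}
\nu=1+s,\quad1-s,\quad1-\kappa+s,\quad1-\kappa-s
\end{equation}
respectively. The phase $\xi\wedge V_2$ in the last range behaves like $P_1$. The exponents that occur in a given range are strictly decreasing in the order listed, and all except possibly the last exceed $2s$.

For an integer vector $\mathbf m$, let $\nu(s)$ be the maximum of $2s$ and the exponents of those phases that have a non-zero coefficient in $\mathbf m\cdot\mathbf P$. Between consecutive points of $\mathcal S$, the function $\nu$ is affine and non-constant.

Fix smooth, even functions $\omega,\chi\ge0$ supported in $[-1,1]$, with $\sum_j\omega(x-j)=1$ and $\int\chi=1$. Put $\chi_h(x)=h^{-1}\chi(x/h)$.

\begin{lemma}\label{lem:local}
Fix one of the four ranges, a vector $\mathbf m$, a smooth $f$ of compact support in $\R\setminus\{0\}$, and $0<\eta'\le\eta/10$. Let $y=e^j=R^{s_0}$, where $s_0$ lies in the range at distance at least $\eta$ from $\mathcal S$. Put
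\[
F(\theta)=\sumstar_\xi\omega(\log|\xi|-j)f(t)e(\mathbf m\cdot\mathbf P),\qquad\lambda=R^{\nu(s_0)},\qquad W=R^{\eta'/10},\qquad h=W/\lambda.
\]
Then $F$ is bounded, its total variation is at most $\lambda R^{o(1)}$, and for some $c>0$
\[
\Big\|F*\chi_h-1_{\mathbf m=0}\frac6{\pi^2L}\int f\Big\|_{L^1(0,2\pi)}\ll R^{-c}.
\]
\end{lemma}

\begin{proof}
The function $F$ consists of $O(y^2)$ disjoint bumps of width $O(1/(Ly^2))$. With \eqref{eq:freq}, this gives the first two claims.

If $\nu(s_0)>2s_0$, then $h\le y^{-2}$, so an interval of length $2h$ meets $O(1)$ bumps. On each bump, $\mathbf m\cdot\mathbf P$ is a sinusoid whose derivative has size $\lambda R^{o(1)}$. The first derivative test gives $F*\chi_h\ll R^{o(1)}/W$.

Otherwise $\lambda=y^2$ and $\mathbf m\cdot\mathbf P=mP_2$. Either $m=0$, or $\ell y\ge R^{\eta/2}$ and $\ell\le y^3R^{-2\eta}$. We may take $m\ge0$ and $\vartheta=\theta$. Only $O(W)$ bumps contribute to $F*\chi_h(\theta)$, and on them $mP_2=m\ell\,\xi\cdot u_\theta+O(m\ell W^2/y^3)$. Hence
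\[
F*\chi_h(\theta)=\frac{\int f}L\sumstar_\xi G(\xi)e(m\ell\,\xi\cdot u_\theta)+O(W^{-1}),\qquad
G(\xi)=\frac{\omega(\log|\xi|-j)}{|\xi|^2}\chi_h(\theta-\arg\xi).
\]
Here $\widehat G(0)=1$, and $\widehat G(v)\ll_A(1+y|v\cdot u_\theta|+Wy^{-1}|v\wedge u_\theta|)^{-A}$ for every $A$.

Remove the primitivity condition by M\"obius inversion, and let $Q=W^{1/10}$. The divisors $d>Q$ contribute $O(1/Q)$ in $L^1$. For $d\le Q$, Poisson summation gives
\[
\mu(d)d^{-2}\sum_{v\in\Z^2}\widehat G(v/d-m\ell u_\theta).
\]
The terms $v=0$ produce the main term if $m=0$, and are negligible otherwise. The remaining terms are negligible unless some $v\ne0$ satisfies
\begin{equation}\label{eq:box}
|v\cdot u_\theta-\rho|\le a,\quad|v\wedge u_\theta|\le b,\qquad\text{where }\rho=dm\ell,\quad a=Q^2/y,\quad b=Q^2y/W.
\end{equation}
Since $F*\chi_h$ is bounded, it remains to bound the measure of these $\theta$.

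Put $n=|v|^2$, so that $(\rho-a)_+^2\le n\le(\rho+a)^2+b^2$. There are $O(1+\rho a)$ values $n\le(\rho+a)^2+1$. For each corresponding $v$, the set \eqref{eq:box} has measure $O(\sqrt{a/(1+\rho)})$. For larger $n$ the measure is $O(a/\sqrt{n-(\rho+a)^2})$. Each $n$ arises from at most $R^{o(1)}$ vectors. Summing over $v$ and $d$, the total measure is at most
\[
R^{o(1)}Q\big(\sqrt a+\sqrt{\rho a^3}+ab\big)\ll R^{o(1)}W^{-1/2}.\qedhere
\]
\end{proof}

\begin{lemma}\label{lem:poisson}
On the disjoint union of the four ranges, with $s\notin\mathcal S$ and $t\neq0$, the points $(s,t,\mathbf P\bmod1)$ converge in distribution to a Poisson process of intensity $\frac6{\pi^2}\,ds\,dt\,d\mathbf P$.
\end{lemma}

\begin{proof}
It suffices to prove convergence of the factorial moment measures, and these are locally bounded by Lemma \ref{lem:crowd}. Take test functions $g_i(s)f_i(t)e(\mathbf m_i\cdot\mathbf P)$ for $1\le i\le r$, each on one of the ranges. Here $f_i$ is as in Lemma \ref{lem:local}, and $g_i$ is smooth and supported between two consecutive points of $\mathcal S$, at distance at least $2\eta$ from them. We must evaluate the expected sum of their product over $r$-tuples of distinct resonances.

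Insert $\sum_{j_i}\omega(\log|\xi|-j_i)$ in each variable and put $s_i=j_i/L$. Replacing $g_i(s)$ by $g_i(s_i)$ costs $O(1/L)$. Call $(j_1,\dots,j_r)$ \emph{separated} if
\[
|s_i-s_{i'}|\ge\eta'\quad\text{and}\quad|\nu_i(s_i)-\nu_{i'}(s_{i'})|\ge\eta'\qquad(i\ne i').
\]
By Lemma \ref{lem:crowd} and the Cauchy--Schwarz inequality, the tuples that are not separated contribute $O(\sqrt{\eta'})+o(1)$.

For a separated tuple the resonances are automatically distinct, so we need $\E F_1\cdots F_r$ with $F_i$ as in Lemma \ref{lem:local}. Suppose that $F_r$ has the largest frequency $\lambda$. Then $H=1_\Theta F_1\cdots F_{r-1}$ has variation at most $\lambda R^{-\eta'+o(1)}$. With $h=W/\lambda$ we get
\[
\int HF_r=\int H\,(F_r*\chi_h)+O(R^{-\eta'/2}).
\]
Lemma \ref{lem:local} and induction on $r$ now give
\[
\E F_1\cdots F_r=\prod_{i\le r}\Big(1_{\mathbf m_i=0}\frac6{\pi^2L}\int f_i\Big)+O(R^{-c}).
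\]
Sum this over the separated tuples, which omit a proportion $O(\eta')$ of all tuples, and let $\eta'\to0$. The limit is $\prod_i\big(1_{\mathbf m_i=0}\frac6{\pi^2}\int f_i\int g_i\big)$, as required.
\end{proof}

\section{The proof of Theorem \ref{thm:main}, part (1)}\label{sec:proof1}
\begin{proof}[Proof of Theorem \ref{thm:main}, part (1)]
Fix $\delta>0$, and let $D_\delta$ be the total contribution to Lemma \ref{lem:formula} of the terms deleted in Lemma \ref{lem:small}. Then $|D-D_\delta|\le7\delta^{1/4}L$ outside an event of probability $O(\delta^{1/2})+o(1)$.

By Legendre's criterion, a primitive vector with $t=O(1)$ is a convergent $\xi_k$ once $R$ is large. We also have $1/(q_k^2(\tan\vartheta-p_k/q_k))=(-1)^ka_{k+1}+O(1)$. Therefore
\[
(-1)^ka_{k+1}=(1+o(1))L/t
\]
whenever $t=O(1)$ or $a_{k+1}>\delta L$.

The expected number of primitive vectors with $s\in I$ and $t\in J$ is $O((|I|+1/L)|J|)$ for intervals $I,J$. Discard an event of probability $O_\delta(\eta)+o(1)$. We may then assume that, for each of the three directions, no vector with $|\xi|\le R$ and $|t|\le2/\delta$ has $s$ within $\eta$ of $\mathcal S$, or $|t|$ within $\eta$ of $0$ or $1/\delta$.

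If $s<\kappa/2-\eta$, the values of $t$ for $\theta,\theta_2,\theta_3$ differ by $o(1)$. Such a vector thus contributes to both long edges, and also to the short edge when $s<1-\kappa$. If $s<\kappa-1-\eta$, the two contributions cancel up to $o(L)$, because $|P_2|\le\ell|\xi|=o(1)$ and $B$ is Lipschitz. Reading off the remaining contributions from Lemma \ref{lem:formula}, we find that, in probability,
\[
\frac{D_\delta}L=\sum_{|t|\le1/\delta}\frac{\mathcal M}{2t}+o(1),
\]
where the sum runs over the four ranges of Section \ref{sec:poisson}.

Apply Lemma \ref{lem:poisson} and let $\eta\to0$. This gives
\[
\E e^{ixD_\delta/L}\longrightarrow\exp\Big(-\frac6{\pi^2}\sum_{\rm ranges}\int ds\int_{|t|\le1/\delta}\E\Big(1-\cos\frac{x\mathcal M}{2t}\Big)dt\Big),
\]
where the phases in $\mathcal M$ are now independent and uniform. Since $\int_\R(1-\cos(c/t))\,dt=\pi|c|$, letting $\delta\to0$ yields a Cauchy law of scale $\frac3\pi\sum\int\E|\mathcal M|\,ds$. By \eqref{eq:marks} this scale is
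\[
\frac3\pi\Big(\frac{2(2+\log2)}{45}(1-\kappa)_++\frac1{12}\Big(\frac\kappa2-|1-\kappa|\Big)+\frac13\Big(1-\frac\kappa2\Big)\Big)=\sigma(\kappa).\qedhere
\]
\end{proof}

\section{Wider sectors}\label{sec:wide}
We prove parts (2) and (3) together. From now on $\theta$ is uniform on $[0,2\pi)$. In part (2) we put $T=R$. In part (3), $\E$ includes an average over $R\in[T,2T]$, and $\E_\theta$ denotes the average over $\theta$ alone. Let
\[
\Lambda=TK^{-3/2}\ge(\log T)^{9/2},\qquad x_\xi=|\xi|K^{-1/2}.
\]
In part (2) we also have $\Lambda\le R^{3\delta_0/2}$. Let $I_\theta(\xi)$ be the indicator of $\theta\le\arg\xi<\theta+1/K$. Fix a Lipschitz function $\beta:[0,\infty)\to[0,1]$ that equals $1$ on $[0,\frac12]$ and vanishes on $[1,\infty)$.

\subsection{A truncated series}
\begin{lemma}\label{lem:voronoi}
There are functions $\chi_\Lambda$ supported in $[0,\Lambda]$, uniformly bounded and uniformly Lipschitz, and tending to $1$ locally uniformly, such that
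\[
\E\Big|\frac D{R^{1/2}K^{-3/4}}-\frac1\pi\sum_{\xi\ne0}I_\theta(\xi)\frac{\chi_\Lambda(x_\xi)}{x_\xi^{3/2}}\sin\Big(2\pi R|\xi|-\frac\pi4\Big)\Big|\longrightarrow0.
\]
\end{lemma}

\begin{proof}
Let $Y=\Lambda^{2/3}K^{1/2}$, and let $S$ be the sector of radius $R'=R+x/Y$. Average $1_S$ over $x$ against the bump function $\chi$. Then convolve with a smooth radial probability density supported in the disc of radius $T^{-2}$. This affects only lattice points within $T^{-2}$ of an edge or within $2/Y$ of the arc. On average there are $O(1)$ of the former. The mean number of the latter is $O(T/(KY))=O(\Lambda^{1/3})$ in part (3), and $O(\Lambda^{1/3}+R^{0.64}/K)$ in part (2). Both are $o(\Lambda^{1/2})$ if $\delta_0$ is small.

Now apply Poisson summation. The zero frequency gives $R^2/(2K)+O(1)$. For $\xi\ne0$,
\[
\widehat{1_S}(\xi)=\frac i{2\pi|\xi|^2}\int_{\partial S}(\xi\cdot n)\,e(-\xi\cdot z)\,|dz|,
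\]
where $n$ is the outer normal. The arc contributes $\frac{iR'}{2\pi|\xi|}\int\cos\phi\;e(-R'|\xi|\cos\phi)\,d\phi$, where $\phi$ is the angle measured from $\xi$. Stationary phase gives
\[
\int_{-\pi/2}^{\pi/2}\cos\phi\;e(-\lambda\cos\phi)\,d\phi=\frac{e(-\lambda+1/8)}{\sqrt\lambda}+O(1/\lambda).
\]
Use this when the arc contains a stationary point, and use the first derivative test on all intervals without one. We obtain
\[
\operatorname{Re}\widehat{1_S}(\xi)=\frac{\sqrt{R'}\,(I_\theta(\xi)+I_\theta(-\xi))}{2\pi|\xi|^{3/2}}\sin\Big(2\pi R'|\xi|-\frac\pi4\Big)+O\Big(\frac1{|\xi|}\sum_u\min\Big(T,\frac1{|\xi\cdot u|}\Big)\Big),
\]
where $u$ runs over $u_\theta,iu_\theta,u_{\theta+1/K},iu_{\theta+1/K}$. The error has $\theta$-mean $O(|\xi|^{-2}\log(T|\xi|))$. Its total contribution is therefore $O(\log^2T)=o(\Lambda^{1/2})$.

In the main terms with $x_\xi>\Lambda/2$, repeated integration by parts in $x$ gains an arbitrary power of $|\xi|/Y\gg\Lambda^{1/3}$. These terms are negligible. For $x_\xi\le\Lambda$ we may replace $\sqrt{R'}$ by $\sqrt R$, and the Fourier transform of the radial density by $1$, at a mean cost $O(1)$. The lemma follows with $\chi_\Lambda(x)=\widehat\chi(x\Lambda^{-2/3})\beta(x/\Lambda)$.
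\end{proof}

\subsection{An equidistribution estimate}
Let $\gamma\in\mathrm{SL}_2(\Z)$ have columns $w,w'$. Put $r=|w|K^{-1/2}$ and $\tau=w\cdot w'/|w|^2$. For fixed $w$, the values of $\tau$ form a coset $\tau_w+\Z$. If $\xi=aw+bw'$, then
\begin{equation}\label{eq:length}
|\xi|=\sqrt{|w|^2(a+b\tau)^2+b^2/|w|^2}=|w|\,|a+b\tau|+\frac{K^{-3/2}b^2}{2r^3|a+b\tau|}+O\Big(\frac{K^{-7/2}b^4}{r^7|a+b\tau|^3}\Big).
\end{equation}

\begin{lemma}\label{lem:equi}
There are absolute constants $c,C>0$ with the following property. Let $R^{0.65}\le K\le R^{2/3}$ and $1\le Z\le R^c$, and let $m$ be an integer with $|m|\le Z$. Let $G$ be supported in $[1/Z,Z]\times[-Z,Z]$, with size and Lipschitz constant at most $Z$. Then
\[
\frac1K\sum_\gamma G(r,\tau)e(mR|w|)=1_{m=0}\frac{12}\pi\iint G(r,\tau)\,r\,dr\,d\tau+O(Z^CR^{-c}).
\]
\end{lemma}

\begin{proof}
Periodize $G$ in $\tau$, approximate by Fej\'er means, and sum by parts in $r$. The zero mode gives the main term. It then suffices to show, for some $c_1>0$, that
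\begin{equation}\label{eq:weyl}
\sumstar_{|w|\le Y}e(mR|w|+k\tau_w)\ll Y^2R^{-c_1}
\end{equation}
whenever $R^{0.3}\le Y\le R^{0.4}$, $|m|,|k|\le R^{c_1}$ and $(m,k)\ne(0,0)$.

Suppose first that $k=0$. By M\"obius inversion and the formula for the number of representations as a sum of two squares, we must bound
\[
\sum_{n_1n_2\le Y^2/d^2}\chi_{-4}(n_1)e(dmR\sqrt{n_1n_2}).
\]
The terms with $d>Y^{0.001}$ or $n_1n_2<Y^{1.98}$ may be estimated trivially. Otherwise the longer variable has size $N\ge Y^{0.99}$, and the phase has size $\Xi$ with $N\ll\Xi\ll Y^{4.4}$. Split that variable into classes modulo $4$. The exponent pair $(\frac1{62},\frac{57}{62})$ \cite{GK} bounds the sum over it by $N(\Xi N^{-6})^{1/62}$, which saves a power of $Y$.

Now let $k\ne0$. By rotation we may take $w=(q,a)$ with $|a|\le q$. Then $\tau_w\equiv-\bar a/q+O(q^{-2})\pmod1$, where $a\bar a\equiv1\pmod q$. We discard those $q$ that are smaller than $Y^{0.99}$ or have powerful part larger than $Y^{0.1}$. For the other $q$, apply van der Corput's inequality six times in $a$, with shifts $1\le h_i\le H=Y^{0.001}$. The sixth difference of $mR\sqrt{a^2+q^2}$ is $O(|m|RH^6q^{-5})=O(1/Y)$. We are left with incomplete sums of $e(-k\rho(a)/q)$, where $\rho$ is the sixth difference of $1/a$.

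Suppose that a prime $p$ divides neither $k$ nor any non-empty subset sum of the $h_i$. Then $k\rho$ has a simple pole at $0$ modulo $p$. By Weil's bound, its complete sum modulo $p$, twisted by any additive character, is $O(\sqrt p)$. The other prime factors of $q$, together with its powerful part, have product $O(Y^{0.1}|k|H^{63})=O(Y^{0.2})$. By completion and the Chinese remainder theorem, each incomplete sum is $O(Y^{0.7})$. The original sum over $a$ is therefore $O(YH^{-1/64})$, which proves \eqref{eq:weyl}.
\end{proof}

\subsection{The long vectors}
\begin{lemma}\label{lem:tail}
Fix $M\ge2$. For $j\ge1$ put $\rho_j(\xi)=x_\xi^{-3/2}\chi_\Lambda(jx_\xi)(1-\beta(x_\xi/M))$. Then, uniformly in $j$,
\[
\E\Big|\sumstar_\xi I_\theta(\xi)\rho_j(\xi)e(jR|\xi|)\Big|^2\ll\frac1M+o(1).
\]
\end{lemma}

\begin{proof}
We may assume $j\le\Lambda$. The $\theta$-mean equals
\begin{equation}\label{eq:pairs}
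\frac1{2\pi K}\sumstar_{\xi,\xi'}\rho_j(\xi)\rho_j(\xi')\big(1-K\angle(\xi,\xi')\big)_+e(jR|\xi'|-jR|\xi|).
\end{equation}
The diagonal contributes $O(1/M)$.

In part (3) we have $|\xi|\le T$, so distinct lengths differ by at least $1/(2T)$. By the mean value theorem for exponential sums with separated frequencies \cite{MV}, it suffices to bound the terms with $|\xi|=|\xi'|$. If also $\xi\ne\xi'$, then $\xi'-\xi=mw$ and $\xi'+\xi=im'w$, with $w$ primitive and $m,m'$ non-zero integers. When $|\xi|\asymp y$ we have $|mw|\ll y/K$ and $|m'w|\ll y$. This forces $y\gg K$ and leaves $O(K^{-1}y^2\log(2+y/K))$ pairs. Summed over dyadic $y$, these terms contribute $O(K^{-3/2})$.

In part (2), let $\xi\ne\xi'$ and write $\xi'-\xi=mw$ with $w$ primitive. Put $b=w\wedge\xi$, so that $0<|mb|=|\xi\wedge\xi'|\le\Lambda^2$. Given $w,m,b$, there are $O(\Lambda K^{1/2}/|w|)$ choices of $\xi$. The terms with $r\le2\Lambda^{-6}$ thus contribute $O(1/\Lambda)$, and we remove them with a Lipschitz cutoff.

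In the other terms $w$ makes an angle $O(\Lambda^8/K)$ with $\pm\xi$, and we choose its sign so that $w\cdot\xi>0$. There is a unique completion $\gamma=(w,w')$ for which
\[
\xi=aw+bw',\qquad\xi'=(a+m)w+bw',\qquad0\le a<|b|.
\]
Primitivity of $\xi,\xi'$ is a condition on $(a,b,m)$ alone, and there are $\Lambda^{O(1)}$ such triples. Fix one of them. On the support of the summand, $r(a+b\tau)$ and $r(a+m+b\tau)$ lie in $[\frac12,\Lambda]$. By \eqref{eq:length}, the summand in \eqref{eq:pairs} is
\[
G(r,\tau)e(jmR|w|)+O(\Lambda^{O(1)}K^{-2}),
\]
where $G$ satisfies the hypotheses of Lemma \ref{lem:equi} with $Z=\Lambda^{O(1)}$. Since $jm\ne0$, these terms contribute $O(\Lambda^{O(1)}R^{-c})$ in total. This is $o(1)$ if $\delta_0$ is small.
\end{proof}

\subsection{The short vectors}
\begin{proof}[Proof of Theorem \ref{thm:main}, parts (2) and (3)]
Write each vector in Lemma \ref{lem:voronoi} as $j\xi$ with $\xi$ primitive. Apply Lemma \ref{lem:tail} for each $j$ and sum with the weights $j^{-3/2}$. We find that $D/(R^{1/2}K^{-3/4})$ differs from
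\[
D_M=\sumstar_\xi I_\theta(\xi)\frac{\beta(x_\xi/M)}{x_\xi^{3/2}}\hh(R|\xi|)
\]
by $O(M^{-1/2})+o(1)$ in mean. Let $\mathcal X_M$ be the series \eqref{eq:X} with the extra weight $\beta(v_1/M)$. Then $\mathcal X_M\to\mathcal X$ in probability. It therefore suffices to show, for fixed $M$ and $x$, that $\E_\theta e^{ixD_M}\to\E e^{ix\mathcal X_M}$. In part (3) we need this only in probability with respect to $R$.

Define $g_\theta\in\mathrm{SL}_2(\R)$ by $g_\theta\xi=(K^{-1/2}\,u_\theta\cdot\xi,\ K^{1/2}\,u_\theta\wedge\xi)$. As $K\to\infty$, the lattice $g_\theta\Z^2$ equidistributes with respect to Haar measure; this is the equidistribution of large circles \cite{EM}. Under $g_\theta$ the condition $I_\theta(\xi)=1$ becomes $0\le v_2<K\tan(1/K)v_1$, and $x_\xi=v_1(1+O(K^{-2}))$.

Outside a closed null set of lattices, the list of primitive vectors in the truncated cone varies continuously. Use a partition of unity on the space of lattices, and approximate by trigonometric polynomials in the phases. The claim is then reduced to showing that
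\[
Q(R)=\E_\theta\sum_{\gamma\in\mathrm{SL}_2(\Z)}F(g_\theta\gamma)\,e(R\varphi(\gamma))\longrightarrow0,\qquad\varphi(\gamma)=\sum_{j=1}^nm_j|\gamma n_j|.
\]
Here $F$ is a fixed smooth function of compact support on $\mathrm{SL}_2(\R)$, the $m_j$ are non-zero integers, and $n\ge1$. The $n_j=(a_j,b_j)$ are distinct primitive vectors such that $gn_j$ has positive first coordinate for all $g\in\operatorname{supp}F$.

After a change of basis we may suppose that $\sum m_jn_j=(m,0)$. After cutting $F$ further and changing signs, we may also suppose that the top left entry of $g$ is positive on $\operatorname{supp}F$. Put $\theta=\arg w+\varsigma/K$. On the support of $F$,
\[
g_\theta\gamma=\begin{pmatrix}r&r\tau\\-r\varsigma&1/r-r\varsigma\tau\end{pmatrix}+O(K^{-2}).
\]
Integrating over $\varsigma$ gives
\[
Q(R)=\frac1K\sum_\gamma G(r,\tau)e(R\varphi(\gamma))+o(1),
\]
where $G$ is a fixed smooth function of compact support on which $r>0$ and $a_j+b_j\tau>0$. By \eqref{eq:length},
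\[
\varphi(\gamma)=m|w|+K^{-3/2}r^{-3}\Psi(\tau)+O(K^{-7/2}),\qquad\Psi(\tau)=\sum_j\frac{m_jb_j^2}{2(a_j+b_j\tau)}.
\]
The $n_j$ are pairwise non-proportional. If $m=0$, then some $b_j\ne0$, so $\Psi$ has a pole and is not identically zero.

In part (2), apply Lemma \ref{lem:equi} to $G(r,\tau)e(\Lambda r^{-3}\Psi(\tau))$. This gives
\[
Q(R)=1_{m=0}\frac{12}\pi\iint G(r,\tau)e(\Lambda r^{-3}\Psi(\tau))\,r\,dr\,d\tau+o(1).
\]
The integral tends to zero when $m=0$, by the Riemann--Lebesgue lemma in the variable $r^{-3}$.

In part (3) we have
\[
\frac1T\int_T^{2T}|Q(R)|^2dR\ll\frac1{K^2}\sum_{\gamma,\gamma'}|G(r,\tau)G(r',\tau')|\min\Big(1,\frac1{T|\varphi(\gamma)-\varphi(\gamma')|}\Big)+o(1).
\]
Lemma \ref{lem:equi}, used with $m=0$ and $K^{3/2}$ in place of $R$, shows that the pairs $(r,\tau)$ have an absolutely continuous limiting distribution. If $m\ne0$, then $K^{-1/2}\varphi=mr+o(1)$. If $m=0$, then $K^{3/2}\varphi=r^{-3}\Psi(\tau)+o(1)$. Both limit functions have null level sets, and $TK^{-3/2}\to\infty$. The right-hand side therefore tends to zero, which completes the proof.
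\end{proof}

\appendix
\section{Constants}\label{sec:const}
Let $U_1,\dots,U_4$ be independent and uniform on $[0,1]$. The constants used in Section \ref{sec:proof1} are
\begin{equation}\label{eq:marks}
\begin{gathered}
\E\big|B(U_1)-\tfrac16\big|=\tfrac16,\qquad\E|B(U_1)-B(U_2)|=\tfrac1{12},\\
\E|B(U_1)-B(U_2)+B(U_3)-B(U_4)|=\frac{2(2+\log2)}{45}.
\end{gathered}
\end{equation}
The first two follow because $B(U_1)$ has the law of $U_1^2/4-1/12$. The third equals $\frac12\int_0^2F(1-F)$, where $F$ is the distribution function of $U_1^2+U_2^2$. We have $F(t)=\pi t/4$ for $0\le t\le1$, and
\[
F(1+x^2)=x+(1+x^2)\Big(\frac\pi4-\arctan x\Big)\qquad(0\le x\le1).
\]
Integration gives $\int_0^2F=\frac43$ and $\int_0^2F^2=(52-4\log2)/45$.

Finally consider $\mathcal X$. By Siegel's formula, the primitive vectors of $\Gamma$ have intensity $6/\pi^2$. The terms of \eqref{eq:X} with $v_1\ge1$ are orthogonal, and their variances have a finite sum. Hence they converge in $L^2$. The triangle $0<v_2<v_1<1$ has area $\frac12$, so it contains at most one primitive vector. For $x>\max|\hh|$, the corresponding term exceeds $x$ in absolute value with probability
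\[
\frac6{\pi^2}\int_0^1v\,\PP\big(|\hh(U_1)|>xv^{3/2}\big)\,dv=\frac3{\pi^2}\,x^{-4/3}\int_0^1|\hh(u)|^{4/3}du.
\]
Since the rest of the series has finite variance, $\PP(|\mathcal X|>x)$ is asymptotic to the same quantity.

\end{document}
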